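\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Inv}{\mathcal{I}}
\newcommand{\EL}{\mathsf{EL}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\jap}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[A spectral gap criterion for reactive mixtures]{Optimal coercivity and a spectral gap criterion for the linearized Boltzmann operator of reactive mixtures}
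\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an explicit coercivity estimate for the linearized Boltzmann operator of an arbitrary finite network of elastic collisions and reversible bimolecular reactions. The kernels may be hard or soft, need not be integrable in the angle or of product form, and may vanish on large sets. No elastic collision is required. The weight is an effective collision frequency $\omega$, and the only hypothesis on its size is $\log\omega(v)=o(|v|^2)$, which cannot be dropped. When the masses are distinct, and for the usual kernels with any masses, this weight is optimal and there is a spectral gap exactly when $\inf\omega>0$. We also determine the best constant up to a factor that is independent of the concentrations and of the rate constants.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

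\noindent We study the Dirichlet form $D$ of the Boltzmann operator of a chemically reacting mixture, linearized at a chemical equilibrium. We ask for the largest weight $W(v)$ and the largest constant $\lambda$ for which
\begin{equation}\label{eq:goal}
D(\bh)\geq\lambda\norm{\bh-\bP\bh}_W^2 ,
\end{equation}
where $\bP$ is the projection onto the collisional invariants. The case $W=1$ is the spectral gap inequality, which governs the exponential relaxation of small perturbations.

\smallskip
For one species, the operator is diagonalized explicitly in the case of Maxwell molecules \cite{WCU,Bob}. For cutoff hard potentials, a gap was obtained by compactness arguments \cite{Car,Gra}. Baranger and Mouhot \cite{BM} made it explicit, and Mouhot \cite{Mou} proved \eqref{eq:goal} constructively with $W=\jap{v}^\gamma$ for kernels comparable to $|v-v_*|^\gamma b(\cos\theta)$. If $b$ behaves like $\theta^{-2-2s}$, the right weight is $\jap{v}^{\gamma+2s}$ and there is a gap if and only if $\gamma+2s\geq0$. This is due to Mouhot and Strain \cite{MS} and to Gressman and Strain \cite{GS}; see also \cite{DHYZ} for the grazing limit.

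\smallskip
For mixtures, the compactness method is developed in \cite{BGPS} and, with reactions, in \cite{Ber}. Recent works on cutoff inert mixtures with unequal masses include \cite{WWW,DLZ}. Explicit constants were obtained for inert mixtures with cutoff hard potentials by Daus, J\"ungel, Mouhot and Zamponi \cite{DJMZ} (equal masses) and by Briant and Daus \cite{BD} (any masses). The work closest to ours is that of Bondesan and Tang \cite{BT}. They consider four species and one reaction $\mathcal S_1+\mathcal S_2\leftrightharpoons\mathcal S_3+\mathcal S_4$, with cutoff product kernels sharing one exponent $\gamma\in[0,1]$, and they prove \eqref{eq:goal} with $W=\jap{v}^\gamma$ and an explicit $\lambda$. These three constructive proofs all rest on the gap that each species gets from colliding with itself. In particular, the constant of \cite{BT} is at most half the constant $\lambda_\EL$ of the elastic operator.

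\smallskip
We show that none of this structure is needed. Theorem \ref{thm:main} gives \eqref{eq:goal}, with an explicit constant, for any network and for general measurable kernels. It covers soft potentials, long-range interactions, activation energies and exponents that vary from one process to another. It also shows that a single reaction, with no elastic collision at all, already produces a gap. Theorem \ref{thm:opt} shows that the weight is optimal and characterizes the existence of a gap, under a proviso that is void when the masses are distinct. Theorem \ref{thm:order} finds the order of the best constant as a function of the concentrations and of the rates. For the model of \cite{BT}, this order is given by the closed formula \eqref{eq:formula}. As in \cite{Mou}, ``explicit'' means that each constant is given by a formula; we do not try to make it numerically sharp.

\smallskip
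The proof has a local part and a part at infinity. Locally, two collisions with the same momentum transfer combine into a virtual collision between two particles of the same species. We compare these virtual collisions with a Maxwell gas at a lower temperature. At infinity, we use an uncertainty principle on each collision sphere. Several ingredients come from earlier work. Combining collisions in order to reach Maxwell molecules is the idea of \cite{BM}, and fixing the momentum transfer is Carleman's \cite{Car}. The role of deflections of order $|v-v_*|^{-1}$ appears in \cite{MS}. The uncertainty principle is an elementary one, of the kind found in \cite{DS}. The separate treatment of the hydrodynamic modes follows \cite{DJMZ,BD,BT}.

\medskip
Section 2 describes the model and Section 3 states the results. The coercivity estimate is proved in Section 4, and the optimality statements in Section 5.

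\section{The reactive kinetic model}

\noindent We consider $N\geq1$ species with masses $m_i>0$ and chemical energies $E_i$, and we write $m_{ij}=m_im_j/(m_i+m_j)$. The model is that of Rossani and Spiga \cite{RS}, written for a general network.

\medskip
\noindent\textbf{Collision channels.} A \emph{channel} is a quadruple $\kappa=(i,j;k,l)$ such that $m_i+m_j=m_k+m_l=:M$. It stands for the process $\mathcal S_i+\mathcal S_j\to\mathcal S_k+\mathcal S_l$, and it is elastic if $\{k,l\}=\{i,j\}$. Put $E_\kappa=E_k+E_l-E_i-E_j$ and $a_i=m_i/M$. The collisions in this channel are parametrized by $G\in\R^3$, $g>0$ and $\sigma,\sigma'\in\Sf$:
\begin{equation*}
\begin{aligned}
v&=G+a_jg\sigma,& v_*&=G-a_ig\sigma,& \cos\theta&=\sigma\cdot\sigma',\\
v'&=G+a_lg'\sigma',& v'_*&=G-a_kg'\sigma',& m_{kl}\,g'^2&=m_{ij}\,g^2-2E_\kappa .
\end{aligned}
\end{equation*}
A \emph{network} is a set $\K$ of channels in which every species occurs, and which is stable under $\kappa\mapsto\kappa^*=(j,i;l,k)$ and $\kappa\mapsto\bar\kappa=(k,l;i,j)$. We call $\{\kappa,\kappa^*,\bar\kappa,\bar\kappa^*\}$ an \emph{elementary process}. The set of channels with first index $i$ is denoted by $\K_i$. The collision operator is
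\begin{equation*}
Q_i(\mathbf F,\mathbf F)(v)=\sum_{\kappa\in\K_i}\int_{\R^3\times\Sf}B_\kappa(g,\cos\theta)\left[\Big(\frac{m_{ij}}{m_{kl}}\Big)^3F_k(v')F_l(v'_*)-F_i(v)F_j(v_*)\right]\dd v_*\dd\sigma' .
\end{equation*}

\medskip
\noindent\textbf{Assumptions on the cross-sections.} Throughout the paper we assume the following.
\begin{enumerate}
\item[(A1)] Each $B_\kappa$ is measurable, nonnegative and not almost everywhere zero. It vanishes when $m_{ij}g^2\leq2E_\kappa$.
\item[(A2)] $B_{\kappa^*}=B_\kappa$, and $m_{ij}^2\,g\,B_\kappa(g,\cos\theta)=m_{kl}^2\,g'B_{\bar\kappa}(g',\cos\theta)$.
\end{enumerate}
Condition (A2) expresses indistinguishability and micro-reversibility.

\medskip
\noindent\textbf{Global equilibria and linearized setting.} We fix an equilibrium $\mu_i(v)=c_i(m_i/2\pi)^{3/2}e^{-m_i|v|^2/2}$, whose concentrations $c_i>0$ obey the mass action law
\begin{equation}\label{eq:mal}
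\frac{c_kc_l}{c_ic_j}=\Big(\frac{m_km_l}{m_im_j}\Big)^{3/2}e^{-E_\kappa},\qquad\kappa\in\K .
\end{equation}
Let $\mathrm d\mathfrak m_\kappa=\mu_i(v)\mu_j(v_*)\dd v\dd v_*$. We have $\mu_i(v)\mu_j(v_*)=(m_{ij}/m_{kl})^3\mu_k(v')\mu_l(v'_*)$ and $m_{ij}g\dd g=m_{kl}g'\dd g'$. Hence, by (A2), exchanging the two particles carries the measure $B_\kappa\dd\mathfrak m_\kappa\dd\sigma'$ to that of $\kappa^*$, and reversing the collision carries it to that of $\bar\kappa$. We refer to these two facts as \emph{the symmetries}.

Writing $F_i=\mu_i(1+h_i)$, the Dirichlet form of minus the linearized operator is
\begin{equation*}
D(\bh)=\frac14\sum_{\kappa\in\K}D_\kappa(\bh),\qquad
D_\kappa(\bh)=\int B_\kappa\big[h_k(v')+h_l(v'_*)-h_i(v)-h_j(v_*)\big]^2\dd\mathfrak m_\kappa\dd\sigma'\in[0,\infty].
\end{equation*}
With $f_i=\mu_ih_i$, this is the quantity $-\jap{\mathbf L(\mathbf f),\mathbf f}$ of \cite{BT}.

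\medskip
\noindent\textbf{Collisional invariants.} Let $\mathcal P$ be the $5N$-dimensional space of functions
\[
p_i(v)=n_i+m_iu_i\cdot v+\tfrac12e_im_i|v|^2,\qquad 1\le i\le N.
\]
The space $\Inv\subset\mathcal P$ of invariants is defined by the conditions
\begin{equation}\label{eq:inv}
u_i=u_j=u_k=u_l,\qquad e_i=e_j=e_k=e_l,\qquad n_k+n_l-n_i-n_j=e_iE_\kappa\qquad(\kappa\in\K).
\end{equation}
The conservation laws give $D(\bh-\bp)=D(\bh)$ for $\bp\in\Inv$.

\medskip
\noindent\textbf{Effective collision frequencies.} We call the angle $0$ \emph{silent} for $\kappa$ if $m_k=m_i$, and the angle $\pi$ silent if $m_l=m_i$. Near these angles, a fast particle can go through a collision with almost no change of velocity. Let $\vartheta_\kappa(\theta)$ be the distance from $\theta$ to the silent angles, with $\vartheta_\kappa=\infty$ if there are none. This function is the same for $\kappa$, $\kappa^*$ and $\bar\kappa$. With $\jap g=(1+g^2)^{1/2}$, define
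\begin{equation}\label{eq:omega}
\Phi_\kappa(g)=\int_{\Sf}B_\kappa\min\{1,\jap g^2\vartheta_\kappa^2\}\dd\sigma',\qquad
\omega_i(v)=\sum_{\kappa\in\K_i}\int_{\R^3}\Phi_\kappa(|v-v_*|)\mu_j(v_*)\dd v_* .
\end{equation}
Our hypothesis on the size of the kernels is
\begin{enumerate}
\item[(H)] $\log\omega_i(v)=o(|v|^2)$ as $|v|\to\infty$, for every $i$.
\end{enumerate}

Among the silent angles, we call $0$ \emph{trivial} if $(k,l)=(i,j)$, and $\pi$ trivial if $(k,l)=(j,i)$. At a trivial angle the collision changes nothing. Using the trivial angles in place of the silent ones in \eqref{eq:omega} defines $\Phi^\sharp_\kappa$ and $\omega_i^\sharp\geq\omega_i$. If the masses are pairwise distinct, then $\omega^\sharp=\omega$.

\begin{remark}\label{rem:examples}
Let $B_\kappa=\phi(g)b(\cos\theta)$, where $\phi(|\cdot|)$ is locally integrable on $\R^3$ and $\phi(g)\asymp g^{\gamma_\kappa}$ for large $g$. Any threshold at low speed is allowed. If $b$ is integrable, then $\Phi_\kappa\asymp\Phi_\kappa^\sharp\asymp\phi$, and we put $s_\kappa=0$. If $(k,l)=(i,j)$ and $b\asymp\theta^{-2-2s_\kappa}$ with $0<s_\kappa<1$, then $\Phi_\kappa\asymp\Phi^\sharp_\kappa\asymp\phi\jap g^{2s_\kappa}$. For a network of such channels and for any masses, (H) holds and
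\[
\omega_i\asymp\omega_i^\sharp\asymp\jap v^{\gamma_i},\qquad\gamma_i=\max_{\kappa\in\K_i}(\gamma_\kappa+2s_\kappa).
\]
The model of \cite{BT} is of this type, with $\gamma_i=\gamma$. Hypothesis (H) also allows very degenerate kernels. For example, if $b$ is integrable and $\phi$ is the indicator function of a periodic set of positive measure, the channel contributes a frequency comparable to $1$.
\end{remark}

\section{Main results}

\noindent\textbf{Notations.} For nonnegative weights $W=(W_i)$ we put $\norm\bh_W^2=\sum_i\int h_i^2W_i\mu_i\dd v$. We omit the subscript when $W=1$, and call the corresponding space $L^2(\mu)$. The orthogonal projection of $L^2(\mu)$ onto $\Inv$ is $\bP$. We say that there is a \emph{spectral gap} if \eqref{eq:goal} holds on $L^2(\mu)$ with $W=1$ and some $\lambda>0$. The letters $C$ and $\zeta$ denote positive constants that may change from line to line.

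\medskip
\noindent\textbf{A known property of Maxwell molecules.} The only earlier spectral result that we use is the following. Let $\mathcal M_\alpha$ be the centered Gaussian density on $\R^3$ with covariance $\alpha^{-1}I$. Let $\Pi_\alpha$ be the orthogonal projection of $L^2(\mathcal M_\alpha)$ onto $\mathrm{Span}\{1,v_1,v_2,v_3,|v|^2\}$.

\begin{theorem}[From \cite{WCU,Bob}]\label{thm:maxwell}
Let $v,v_*,\sigma'$ be independent, with $v,v_*$ of law $\mathcal M_\alpha$ and $\sigma'$ uniform on $\Sf$. Let $v',v'_*=\frac12(v+v_*)\pm\frac12|v-v_*|\sigma'$. Then, for all $\varphi\in L^2(\mathcal M_\alpha)$,
\[
\frac14\,\E\big[\varphi(v')+\varphi(v'_*)-\varphi(v)-\varphi(v_*)\big]^2\geq\frac13\norm{\varphi-\Pi_\alpha\varphi}_{L^2(\mathcal M_\alpha)}^2 .
\]
\end{theorem}

\medskip
\noindent\textbf{Statement of the results.} Our main theorem is the following.

\begin{theorem}\label{thm:main}
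Under {\normalfont(A1)}, {\normalfont(A2)} and {\normalfont(H)}, the explicit constant $\lambda>0$ given by \eqref{eq:lambda} satisfies
\begin{equation}\label{eq:main}
D(\bh)\geq\lambda\norm{\bh-\bP\bh}_\omega^2\qquad\text{for all }\bh\in L^2(\mu).
\end{equation}
\end{theorem}

By Remark \ref{rem:examples}, this contains \cite[Theorem 2]{BT}. The next result shows that the weight cannot be improved. We write $\omega_i^\sharp(R)$ for the value of the radial function $\omega_i^\sharp$ on the sphere $|v|=R$.

\begin{theorem}\label{thm:opt}
Assume that $\limsup_{|v|\to\infty}|v|^{-2}\log\omega_i^\sharp(v)\leq0$ for every $i$.
\begin{enumerate}
\item[(i)] If $D(\bh)\geq\norm{\bh-\bP\bh}^2_W$ for all $\bh\in L^2(\mu)$, then for large $R$ the mean of $W_i$ over the shell $\big||v|^2-R^2\big|\leq1/m_i$ is at most $C\big(\omega_i^\sharp(R)+e^{-\zeta R^2}\big)$.
\item[(ii)] Suppose that the masses are pairwise distinct or, more generally, that $\omega^\sharp\leq C\omega$. Then there is a spectral gap if and only if $\inf_v\omega_i(v)>0$ for every $i$.
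\end{enumerate}
\end{theorem}

For the kernels of Remark \ref{rem:examples}, there is thus a gap exactly when each species enters at least one channel with $\gamma_\kappa+2s_\kappa\geq0$. One might expect \eqref{eq:main} to hold without (H), but this is false.

\begin{proposition}\label{prop:counter}
Let two species with $m_1<m_2$ collide elastically, and only with each other, with the bounded kernel $B=\sum_{n\geq2}\one_{[n!,\,n!+1]}(g)$. Then \eqref{eq:main} fails for every $\lambda>0$.
\end{proposition}

We now turn to the size of the best constant. Fix the masses, the energies and a set of reference kernels. Multiply the kernels of each elementary process $O$ by a rate constant $k_O>0$, and let the concentrations vary subject to \eqref{eq:mal}. Let $\lambda_\gamma$ be the best constant in \eqref{eq:goal} for $W=\jap v^\gamma$. Let $\mathcal Q$ be the $10N$-dimensional space of those $\bh$ whose components are polynomials of degree at most two. Let $\lambda_{\mathcal Q}$ be the least positive eigenvalue of $D|_{\mathcal Q}$ relative to $\norm\cdot^2$.

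\begin{theorem}\label{thm:order}
Let $\gamma\in\R$. Assume that $D$ is finite on $\mathcal Q$. Assume also that each elementary process, regarded as a network on its own species, satisfies {\normalfont(H)} and has effective frequencies at least $C^{-1}\jap v^\gamma$. Then $\lambda_\gamma\asymp\lambda_{\mathcal Q}$, with explicit constants that are independent of the $k_O$ and of the $c_i$.
\end{theorem}

\begin{corollary}\label{cor}
In the four-species model of \cite{BT}, multiply the elastic kernels by $k_\EL\geq0$ and the reactive kernels by $k_\CH>0$. Put $K=k_\CH c_1c_2$, and let $c_{\max}$ and $c_{\min}$ be the largest and the smallest concentration. Then, uniformly in $k_\EL$, $k_\CH$ and the concentrations,
\begin{equation}\label{eq:formula}
\lambda_\gamma\asymp\min\Big\{k_\EL\,c_{\max}+\frac{K}{c_{\max}},\ \frac{K}{c_{\min}}\Big\}.
\end{equation}
\end{corollary}

So the best constant stays positive as $k_\EL\to0$, and it grows linearly as $k_\CH\to\infty$. The constant of \cite{BT} tends to zero in the first limit and stays bounded in the second.

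\section{Proof of Theorem \ref{thm:main}}

\noindent\textbf{Preliminaries on the collision frequencies.} We first record how the partners of a fast particle are distributed.

\begin{lemma}\label{lem:freq}
{\normalfont(i)} Let $v\neq0$ and $g\geq|v|/2$. For the probability measure on $\Sf$ proportional to $\mu_j(v-g\sigma)\dd\sigma$, the mean of $|v\wedge\sigma|^2$ is at most $4/m_j$.

{\normalfont(ii)} Let $\Phi\geq0$ be measurable and not almost everywhere zero. Suppose that $\nu=\Phi(|\cdot|)*\mu_j$ satisfies $\limsup_{|v|\to\infty}|v|^{-2}\log\nu\leq0$. Then $\nu$ is positive and smooth, and for each $\delta>0$
\[
\int_{|v_*|>\delta|v|}\jap{v_*}^2\,\Phi(|v-v_*|)\mu_j(v_*)\dd v_*\leq Ce^{-\zeta|v|^2}.
\]
\end{lemma}

\begin{proof}
(i) The variable $u=1-\sigma\cdot v/|v|\in[0,2]$ has a density proportional to $e^{-m_jg|v|u}$. Its mean is therefore at most $(m_jg|v|)^{-1}$, and $|v\wedge\sigma|^2\leq2|v|^2u$.

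(ii) The function $e^{m_j|v|^2/2}\nu(v)$ is the Laplace transform of a nonzero positive measure. It is convex and finite outside a ball, hence finite everywhere and smooth. So $\nu\leq C_\epsilon e^{\epsilon|v|^2}$ for every $\epsilon>0$. When $|v_*|>\delta|v|$ we have
\[
\jap{v_*}^2\mu_j(v_*)\leq Ce^{-m_j\delta^2|v|^2/8}(\mu_j*\mu_j)(v_*).
\]
It remains to note that $\nu*\mu_j\leq C'_\epsilon e^{2\epsilon|v|^2}$ for small $\epsilon$.
\end{proof}

We also need a bound on the Legendre polynomials $P_n$. Its proof is Sonin's classical argument \cite[Section 7.3]{Sze}.

\begin{lemma}\label{lem:legendre}
For $n\geq1$ we have $1-|P_n(\cos\theta)|\geq\frac1{32}\min\{1,n^2\sin^2\theta\}$.
\end{lemma}

\begin{proof}
By parity we may take $x=\cos\theta\in[0,1]$. Put $\ell=n(n+1)$ and $S=P_n^2+(1-x^2)P_n'^2/\ell$. Legendre's equation gives $S'=2xP_n'^2/\ell\geq0$, and $S(1)=1$. Since $P_n'(1)=\ell/2$ and $|P_n''|\leq P_n''(1)\leq\ell^2/8$, we have $P_n'\geq\ell/4$ on $[1-2/\ell,1]$. On this interval, $1-S\geq\ell(1-x^2)/16$. By monotonicity, $1-S\geq1/8$ on $[0,1-2/\ell]$. Finally, $2(1-|P_n|)\geq1-P_n^2\geq1-S$.
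\end{proof}

The proof of the theorem has five steps. Step 1 diagonalizes the angular integral. Step 2 shows that each $h_i$ is locally close to a polynomial, and Step 3 matches these polynomials with an invariant. Step 4 controls the large velocities, and Step 5 concludes. From now on $\bh\in L^2(\mu)$ and $D(\bh)<\infty$.

\medskip
\noindent\textbf{Step 1 -- Expansion on the collision spheres.} Let $\mathrm d\bar\sigma=\mathrm d\sigma/4\pi$, and let $|\cdot|_2$ be the norm of $L^2(\mathrm d\bar\sigma)$. Then $\mathrm d\mathfrak m_\kappa=\mathrm d\Gamma_\kappa\dd\bar\sigma$, where
\[
\mathrm d\Gamma_\kappa=w_\kappa(g)e^{-M|G|^2/2}\dd G\dd g,\qquad w_\kappa(g)=\frac{c_ic_j(m_im_j)^{3/2}}{2\pi^2}\,g^2e^{-m_{ij}g^2/2}.
\]
For fixed $(G,g)$, put $U(\sigma)=h_i(v)+h_j(v_*)$ and $V(\sigma')=h_k(v')+h_l(v'_*)$. These functions are square integrable for almost every admissible $(G,g)$, and
\[
D_\kappa(\bh)=\int d_\kappa\dd\Gamma_\kappa,\qquad d_\kappa=\iint B_\kappa\,\big(V(\sigma')-U(\sigma)\big)^2\dd\sigma'\dd\bar\sigma .
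\]
Let $U_n$ and $V_n$ be the components of $U$ and $V$ on the spherical harmonics of degree $n$. Suppose first that $B_\kappa(g,\cdot)$ is bounded, and let $\beta_n=\int B_\kappa P_n(\cos\theta)\dd\sigma'$. The Funk--Hecke formula gives
\begin{align*}
d_\kappa&=\sum_{n\geq0}\Big[\beta_0\big(|U_n|_2^2+|V_n|_2^2\big)-2\beta_n\jap{U_n,V_n}\Big]\\
&\geq\beta_0(U_0-V_0)^2+\sum_{n\geq1}(\beta_0-|\beta_n|)\big(|U_n|_2^2+|V_n|_2^2\big).
\end{align*}
Since $\sin\theta\leq\vartheta_\kappa$, the functions
\[
\Psi_\kappa=\int B_\kappa\sin^2\theta\dd\sigma',\qquad\Phi^0_\kappa=\int B_\kappa\min\{1,\jap g^2\sin^2\theta\}\dd\sigma'
\]
satisfy $\Psi_\kappa\leq\Phi^0_\kappa\leq\Phi_\kappa$. Lemma \ref{lem:legendre} now yields, for any $\varepsilon\in(0,1]$,
\begin{align}
d_\kappa&\geq\frac{\Psi_\kappa}{32}\iint\big(V(\sigma')-U(\sigma)\big)^2\dd\bar\sigma'\dd\bar\sigma\geq\frac{\Psi_\kappa}{32}\,|U-U_0|_2^2,\label{eq:low}\\
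d_\kappa&\geq\frac{\varepsilon^2\Phi^0_\kappa}{32}\sum_{n\geq\varepsilon\jap g}|U_n|_2^2 .\label{eq:high}
\end{align}
Both inequalities extend to unbounded $B_\kappa$ by monotone convergence.

\medskip
\noindent\textbf{Step 2 -- Virtual collisions within one species.} Let $\alpha$ be four times the largest total mass $M$ of a channel. Note that $h_i\in L^2(\mathcal M_\alpha)$. Fix $\kappa$ and a relative speed $g=r>0$, and put
\[
\mathcal V(r)=\int_{\R^3}|U-U_0|_2^2\,e^{-M|G|^2/2}\dd G .
\]
For orthogonal vectors $\xi$ and $\eta$, consider the alternating sum over the vertices of a rectangle,
\[
\square(x;\xi,\eta)=\sum_{\epsilon_1,\epsilon_2=\pm1}\epsilon_1\epsilon_2\,h_i\Big(x+\frac{\epsilon_1\xi+\epsilon_2\eta}2\Big).
\]
With $(\hat\xi,\hat\eta)$ a uniformly distributed orthonormal pair, let
\[
J(s,t)=\int_{\R^3}\E\,\square(x;s\hat\xi,t\hat\eta)^2\,e^{-M|x|^2}\dd x .
\]

\smallskip
\emph{From collisions to small rectangles.} We claim that, with $L=a_jr$,
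\begin{equation}\label{eq:small}
\int_0^L\!\!\int_0^LsJ(s,t)\dd s\dd t\leq16\pi r^3e^{Mr^2}\,\mathcal V(r).
\end{equation}
Take $\sigma,\tilde\sigma$ independent and uniform, and write $r\sigma=z+y/2$ and $r\tilde\sigma=z-y/2$. Then $y$ is isotropic and $|y|^2$ is uniform on $[0,4r^2]$. Given $y$, the vector $z$ is uniform on the centered circle of radius $r_y=(r^2-|y|^2/4)^{1/2}$ in $y^\perp$. The difference $U(\sigma)-U(\tilde\sigma)$ equals
\begin{align*}
X(G,y,z)={}&h_i(G+a_jz+a_jy/2)-h_i(G+a_jz-a_jy/2)\\
&+h_j(G-a_iz-a_iy/2)-h_j(G-a_iz+a_iy/2),
\end{align*}
and $\int\E X^2e^{-M|G|^2/2}\dd G=2\mathcal V(r)$.

Let $z_1,z_2$ be two copies of $z$ that are independent given $y$. For $x\in\R^3$, put
\[
G_1=x+a_iz_1-\tfrac12(z_1+z_2),\qquad G_2=x+a_iz_2-\tfrac12(z_1+z_2).
\]
Then $G_1-a_iz_1=G_2-a_iz_2$, so the terms in $h_j$ cancel in the following difference:
\[
X(G_1,y,z_1)-X(G_2,y,z_2)=\square(x;a_jy,z_1-z_2).
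\]
Moreover $|G_1-x|\leq r$, so that $e^{-M|x|^2}\leq e^{Mr^2}e^{-M|G_1|^2/2}$, and likewise for $G_2$. Therefore
\[
\int\E\,\square(x;a_jy,z_1-z_2)^2e^{-M|x|^2}\dd x\leq8e^{Mr^2}\mathcal V(r).
\]
The directions of $y$ and $z_1-z_2$ form a uniform orthonormal pair, independent of the lengths $s=a_j|y|$ and $t=|z_1-z_2|$. The density of $s$ is $s/(2a_j^2r^2)$ on $[0,2L]$. Given $s$, the chord length $t$ has density $\frac2\pi(4r_y^2-t^2)^{-1/2}\geq(\pi r)^{-1}$ on $[0,2r_y]$, and $2r_y\geq L$ when $s\leq L$. So the joint density is at least $s/(2\pi r^3)$ on $[0,L]^2$. This proves \eqref{eq:small}.

\smallskip
\emph{From small rectangles to a cold Maxwell gas.} In Theorem \ref{thm:maxwell}, the four velocities are the vertices of a rectangle. Its center, its orientation and its pair of sides are independent. The center has density $(\alpha/\pi)^{3/2}e^{-\alpha|x|^2}$, and the orientation is uniform. The sides are $s=d\sin(\theta/2)$ and $t=d\cos(\theta/2)$, where $d=|v-v_*|=(s^2+t^2)^{1/2}$. Their joint density is
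\[
\alpha^{3/2}\pi^{-1/2}\,\frac{st}d\,e^{-\alpha d^2/4}\leq\alpha^{3/2}\pi^{-1/2}\,s\,e^{-\alpha d^2/4}.
\]
Hence
\[
\norm{h_i-\Pi_\alpha h_i}^2_{L^2(\mathcal M_\alpha)}\leq\frac{3\alpha^3}{4\pi^2}\int_0^\infty\!\!\int_0^\infty\!\!\int_{\R^3}s\,\E\,\square(x;s\hat\xi,t\hat\eta)^2e^{-\alpha|x|^2-\alpha d^2/4}\dd x\dd s\dd t .
\]
When $(n-1)L<\max\{s,t\}\leq nL$, cut the rectangle into $n^2$ equal rectangles. The quantity $\square$ is additive under this subdivision. The center $\tilde x$ of each piece satisfies $|\tilde x-x|\leq d/2$. As $\alpha\geq4M$, it follows that
\[
\alpha|x|^2+\alpha d^2/4\geq M|\tilde x|^2+Md^2/2\geq M|\tilde x|^2+M(n-1)^2L^2/2 .
\]
By the Cauchy--Schwarz inequality, the integral in $x$ is at most $s\,n^4e^{-M(n-1)^2L^2/2}J(s/n,t/n)$. Rescaling $(s,t)$ by $n$ brings a further factor $n^3$. Summing over $n$ and using \eqref{eq:small}, we obtain
\[
\norm{h_i-\Pi_\alpha h_i}^2_{L^2(\mathcal M_\alpha)}\leq4\alpha^3r^3e^{Mr^2}Z(a_jr)\,\mathcal V(r),\qquad Z(L)=\sum_{n\geq1}n^7e^{-M(n-1)^2L^2/2}.
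\]
This holds for every $r>0$, and the left side does not depend on $r$. Combining it with \eqref{eq:low} gives
\begin{equation}\label{eq:local}
D_\kappa(\bh)\geq\Lambda_\kappa\norm{h_i-\Pi_\alpha h_i}^2_{L^2(\mathcal M_\alpha)},\qquad
\Lambda_\kappa=\frac1{128\,\alpha^3}\int_0^\infty\frac{\Psi_\kappa(r)w_\kappa(r)e^{-Mr^2}}{r^3Z(a_jr)}\dd r .
\end{equation}
By (A1), $\Lambda_\kappa>0$.

\medskip
\noindent\textbf{Step 3 -- Matching with a collisional invariant.} Choose $\rho$ so that no $\Psi_\kappa$ vanishes almost everywhere on $\{g\leq\rho,\ g'\leq\rho\}$. Define
\[
D^\flat(\bh)=\frac14\sum_\kappa\int_{|G|\leq1,\ g,g'\leq\rho}\Psi_\kappa\iint\big(V(\sigma')-U(\sigma)\big)^2\dd\bar\sigma'\dd\bar\sigma\dd\Gamma_\kappa .
\]
Let $R\geq\rho+1$; it will be fixed in Step 5. Put $N_R(\bh)=\norm{\bh\one_{|v|\leq R}}_\omega^2$. From \eqref{eq:low}, the bound $\Psi_\kappa\leq\Phi_\kappa$ and the symmetries, we get
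\begin{equation}\label{eq:flat}
D^\flat\leq32D,\qquad D^\flat\leq4N_R .
\end{equation}

The null space of $D^\flat$ in $\mathcal P$ is $\Inv$. Indeed, let $\bp\in\mathcal P$ satisfy $D^\flat(\bp)=0$. For each $\kappa$ there is a pair $g,g'>0$ such that $U(\sigma)=V(\sigma')$ for all $\sigma,\sigma'$ and all $|G|\leq1$. The part of $U$ that depends on $\sigma$ is $m_{ij}\,g\,\sigma\cdot(u_i-u_j+(e_i-e_j)G)$. Thus $u_i=u_j$ and $e_i=e_j$, and
\[
U=n_i+n_j+Mu_i\cdot G+\tfrac12e_i\big(M|G|^2+m_{ij}g^2\big).
\]
The same argument applies to $V$, and the identity $U=V$ then gives \eqref{eq:inv}.

Let $\lambda^\flat$ be the least positive eigenvalue of $D^\flat|_{\mathcal P}$ relative to $\norm\cdot_\omega^2$, with $\lambda^\flat=\infty$ if $\mathcal P=\Inv$. It is an eigenvalue of a $5N\times5N$ matrix problem whose entries are explicit integrals.

Put $\bq=(\Pi_\alpha h_i)_i\in\mathcal P$. By \eqref{eq:local},
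\[
N_R(\bh-\bq)\leq C_1D(\bh),\qquad C_1=4\max_i\Big(\sum_{\kappa\in\K_i}\Lambda_\kappa\Big)^{-1}\sup_{|v|\leq R}\frac{\omega_i\mu_i}{\mathcal M_\alpha},
\]
and $C_1$ is finite by Lemma \ref{lem:freq}(ii). By \eqref{eq:flat},
\[
D^\flat(\bq)\leq2D^\flat(\bh)+2D^\flat(\bh-\bq)\leq(64+8C_1)D(\bh).
\]
So some $\bp\in\Inv$ satisfies $\norm{\bq-\bp}^2_\omega\leq(64+8C_1)D(\bh)/\lambda^\flat$. For this $\bp$,
\begin{equation}\label{eq:matched}
N_R(\bh-\bp)\leq C_2D(\bh),\qquad C_2=2C_1+\frac{128+16C_1}{\lambda^\flat}.
\end{equation}

\medskip
\noindent\textbf{Step 4 -- Control of the large velocities.} Let $m_-=\min_im_i$ and $\varrho=\max_im_i/m_-$. Let $10\eta_0$ be the least of $1$ and the nonzero numbers among the $|\log(m_i/m_k)|$. Put
\[
\delta=\frac{\eta_0}\varrho,\qquad A=\frac{576\varrho^2}{m_-},\qquad\varepsilon=(1+256A)^{-1/2},\qquad R_0=\max\bigg\{\frac2\varepsilon,\Big(\frac{2\max_\kappa|E_\kappa|}{\eta_0m_-}\Big)^{1/2}\bigg\}.
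\]
The part of $\omega_i$ that is due to fast partners is
\[
\tau_i(v)=\sum_{\kappa\in\K_i}\int_{|v_*|>\delta|v|}\Phi_\kappa(|v-v_*|)\mu_j(v_*)\dd v_* .
\]
By Lemma \ref{lem:freq}(ii), the quantity $\mathcal R=\norm\bh_\tau^2+N_{R_0}(\bh)$ is finite. We shall prove that
\begin{equation}\label{eq:garding}
\norm\bh_\omega^2\leq\big(4096\,\varepsilon^{-2}+16\big)D(\bh)+37\,\mathcal R .
\end{equation}

Let $S=\{|v|\geq R_0,\ |v_*|\leq\delta|v|\}$. The definition of $\mathcal R$ and the symmetries give
\begin{equation}\label{eq:rem}
\sum_\kappa\int_{S^c}\Phi_\kappa h_i(v)^2\dd\mathfrak m_\kappa\leq\mathcal R,\qquad\sum_\kappa\int_S\Phi_\kappa h_j(v_*)^2\dd\mathfrak m_\kappa\leq\mathcal R,
\end{equation}
where the second bound uses that $|v|>\delta|v_*|$ on $S$. Let $\Phi_\kappa^1=\int B_\kappa\one_{\vartheta_\kappa>1}\dd\sigma'\leq\Phi_\kappa$. Since $\vartheta_\kappa^2\leq2\sin^2\theta$ when $\vartheta_\kappa\leq1$, we have $\Phi_\kappa\leq2\Phi^0_\kappa+\Phi^1_\kappa$. We treat these two parts in turn.

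\smallskip
\emph{The part $\Phi^0$.} For $T<\infty$, put $\Phi^T_\kappa=\Phi^0_\kappa\one_{g\leq T}$ and $Y_T=\sum_\kappa\int\Phi_\kappa^Th_i(v)^2\dd\mathfrak m_\kappa$. This is finite, because $\Phi_\kappa(|\cdot|)$ is locally integrable. Let
\[
S_\kappa=S\cap\{|v\wedge\sigma|^2\leq8/m_j\}.
\]
Fix $v$ and $g\geq|v|/2$. By Lemma \ref{lem:freq}(i) and Markov's inequality, the condition $|v\wedge\sigma|^2\leq8/m_j$ retains at least half of the mass in $\sigma$. The region $g<|v|/2$ lies in $S^c$. Hence \eqref{eq:rem} gives
\begin{equation}\label{eq:half}
Y_T\leq2\sum_\kappa\int_{S_\kappa}\Phi^T_\kappa h_i(v)^2\dd\mathfrak m_\kappa+2\mathcal R .
\end{equation}

Now fix $(G,g)$ instead, and let $\Sigma\subset\Sf$ be the corresponding section of $S_\kappa$. Suppose that $\Sigma$ is not empty. On $S$ we have $|v|/2\leq g\leq3|v|/2$ and $|G|\geq(a_i-\delta)|v|\geq a_i|v|/2$. Thus $g\geq1/\varepsilon$ and $|G|\geq a_ig/3\geq g/(6\varrho)$. Since $v\wedge\sigma=G\wedge\sigma$, the set $\Sigma$ lies in two small caps:
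\[
\bar\sigma(\Sigma)\leq\frac8{m_j|G|^2}\leq\frac A{\jap g^2}.
\]
Let $n_0=\lceil\varepsilon\jap g\rceil\leq2\varepsilon\jap g$. The spherical harmonics of degree less than $n_0$ span a space of dimension $n_0^2$. By the addition theorem, $\big|\sum_{n<n_0}U_n\big|\leq n_0|U|_2$ pointwise. Consequently,
\[
\int_\Sigma U^2\dd\bar\sigma\leq2\sum_{n\geq n_0}|U_n|_2^2+8A\varepsilon^2|U|_2^2 .
\]
We multiply by $\Phi_\kappa^T$, apply \eqref{eq:high}, integrate against $\Gamma_\kappa$ and sum over $\kappa$. As $\sum_\kappa\int\Phi^T_\kappa U^2\dd\mathfrak m_\kappa\leq4Y_T$, this gives
\[
\sum_\kappa\int_{S_\kappa}\Phi_\kappa^TU^2\dd\mathfrak m_\kappa\leq256\,\varepsilon^{-2}D(\bh)+32A\varepsilon^2Y_T .
\]
Using $h_i(v)^2\leq2U^2+2h_j(v_*)^2$ together with \eqref{eq:rem} and \eqref{eq:half}, we find
\[
Y_T\leq1024\,\varepsilon^{-2}D(\bh)+128A\varepsilon^2Y_T+6\mathcal R .
\]
Since $128A\varepsilon^2\leq1/2$, we can absorb the middle term and let $T\to\infty$:
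\begin{equation}\label{eq:part0}
\sum_\kappa\int\Phi^0_\kappa h_i(v)^2\dd\mathfrak m_\kappa\leq2048\,\varepsilon^{-2}D(\bh)+12\,\mathcal R .
\end{equation}

\smallskip
\emph{The part $\Phi^1$.} We claim that
\begin{equation}\label{eq:geom}
(v,v_*)\in S\ \text{ and }\ \vartheta_\kappa>1\qquad\Longrightarrow\qquad|v'_*|>\delta|v'|\ \text{ and }\ |v'|>\delta|v'_*| .
\end{equation}
Suppose that $(v,v_*)\in S$ and $|v'_*|\leq\delta|v'|$. Conservation of momentum gives
\[
|MG-m_iv|\leq\eta_0m_i|v|,\qquad|MG-m_kv'|\leq\eta_0m_k|v'| .
\]
Put $H=m_k|v'|^2+m_l|v'_*|^2=m_i|v|^2+m_j|v_*|^2-2E_\kappa$. Then
\[
\frac H{m_i|v|^2}\in[1-\eta_0,1+2\eta_0],\qquad\frac H{m_k|v'|^2}\in[1,1+\eta_0].
\]
So $\log(M^2|G|^2/H)$ is within $5\eta_0$ of $\log m_i$ and within $4\eta_0$ of $\log m_k$. By the choice of $\eta_0$, this forces $m_k=m_i$, and the angle $0$ is silent. Moreover, consecutive vectors in the list $\sigma,v,G,v',\sigma'$ make angles of at most $\arcsin\eta_0$. Thus $\vartheta_\kappa\leq\theta\leq4\arcsin\frac1{10}<1$. If instead $|v'|\leq\delta|v'_*|$, the same argument gives $m_l=m_i$ and $\pi-\theta<1$. This proves \eqref{eq:geom}.

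On $S\cap\{\vartheta_\kappa>1\}$ we use the inequality
\[
h_i(v)^2\leq4\big[(V-U)^2+h_j(v_*)^2+h_k(v')^2+h_l(v'_*)^2\big].
\]
By \eqref{eq:geom} and the symmetries, each of the last two terms in the bracket contributes at most $\norm\bh_\tau^2$ after integration and summation over $\kappa$. With \eqref{eq:rem} we obtain
\begin{equation}\label{eq:part1}
\sum_\kappa\int\Phi^1_\kappa h_i(v)^2\dd\mathfrak m_\kappa\leq16D(\bh)+13\,\mathcal R .
\end{equation}
Estimates \eqref{eq:part0} and \eqref{eq:part1} prove \eqref{eq:garding}. In particular $\norm\bh_\omega<\infty$.

\medskip
\noindent\textbf{Step 5 -- Conclusion of the proof.} By Lemma \ref{lem:freq}(ii) and (H), we have $\tau_i/\omega_i\to0$ at infinity. Fix $R\geq\max\{R_0,\rho+1\}$ such that $\tau_i\leq\omega_i/74$ for $|v|\geq R$ and all $i$. Then $\mathcal R\leq\frac1{74}\norm\bh_\omega^2+2N_R(\bh)$, and \eqref{eq:garding} becomes
\[
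\norm\bh_\omega^2\leq2^{14}\varepsilon^{-2}D(\bh)+148N_R(\bh).
\]
Applying this to $\bh-\bp$, with $\bp$ as in \eqref{eq:matched}, gives $\norm{\bh-\bp}_\omega^2\leq(2^{14}\varepsilon^{-2}+148C_2)D(\bh)$.

Finally, let $(\phi_n)$ be an orthonormal basis of $\Inv$ in $L^2(\mu)$. By (H), the constant $C_3=\sum_n\norm{\phi_n}_\omega\norm{\phi_n}_{1/\omega}$ is finite, and it bounds the norm of $\bP$ for $\norm\cdot_\omega$. Since $\bh-\bP\bh=(I-\bP)(\bh-\bp)$, inequality \eqref{eq:main} holds with
\begin{equation}\label{eq:lambda}
\lambda=\frac1{(1+C_3)^2\,\big(2^{14}\varepsilon^{-2}+148\,C_2\big)} .
\end{equation}
This proves Theorem \ref{thm:main}. \qed

\section{Proofs of the optimality statements}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Fix a species $i$, and let $\psi(t)=(1-|t|)_+$. Take $h_i(v)=\psi\big(m_i(|v|^2-R^2)/2\big)$, with all other components equal to zero. The support of $h_i$ is the shell $\mathcal A=\{||v|^2-R^2|\leq2/m_i\}$. We claim that
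\begin{equation}\label{eq:test}
D(\bh)\leq C\int_{\mathcal A}\tilde\omega\,\mu_i\dd v,\qquad\tilde\omega=\omega_i^\sharp+e^{-\zeta|v|^2}.
\end{equation}

For a channel with no trivial angle, $\Phi_\kappa^\sharp=\int B_\kappa\dd\sigma'$. It is then enough to bound the square in $D_\kappa$ by four squares and to use the symmetries.

The other channels are elastic. We split the angular integral according to the nearest trivial angle. When that angle is $\pi$, the substitution $\sigma'\mapsto-\sigma'$ reduces us to the case where it is $0$. By the symmetries, it remains to bound integrals of $(h_i(v')-h_i(v))^2$ over $v\in\mathcal A$, in which $\theta$ is the distance to the trivial angle. We have $|h_i(v')-h_i(v)|\leq\min\{1,|e|\}$, where
\[
e=\tfrac12m_i\big(|v'|^2-|v|^2\big)=m_{ij}\,g\,G\cdot(\sigma'-\sigma),\qquad|G\cdot(\sigma'-\sigma)|\leq|v\wedge\sigma|\,\theta+\tfrac12|G|\,\theta^2 .
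\]
If $|v_*|\leq|v|/2$, then $|G|\leq|v|\leq2g$, and so
\[
\min\{1,e^2\}\leq C\big(1+|v\wedge\sigma|^2\big)\min\{1,g^2\theta^2\}.
\]
By Lemma \ref{lem:freq}(i), this region contributes at most $C\omega_i^\sharp(v)$. If $|v_*|>|v|/2$, then $|e|\leq m_{ij}|G|g\theta\leq C|v_*|g\theta$. By Lemma \ref{lem:freq}(ii), this region contributes at most $Ce^{-\zeta|v|^2}$. This proves \eqref{eq:test}.

Since $\nabla\mu_j(v_*)=-m_jv_*\mu_j(v_*)$, the same splitting shows that $|\nabla\tilde\omega|\leq C|v|\tilde\omega$ for $|v|\geq1$. The shell $\mathcal A$ has width $O(1/R)$, so $\tilde\omega$ and $\mu_i$ vary by bounded factors on it. Also, $|\bP\bh|\leq CR^4\int_{\mathcal A}\mu_i\dd v$ on $\mathcal A$, and this tends to zero as $R\to\infty$. Therefore, for large $R$, we have $|h_i-(\bP\bh)_i|\geq1/4$ on the shell $||v|^2-R^2|\leq1/m_i$, whose volume is comparable to that of $\mathcal A$. Together with \eqref{eq:test}, this proves (i).

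For (ii), suppose that all the $\omega_i$ are bounded below. Then (H) holds, and Theorem \ref{thm:main} gives a gap. Conversely, if there is a gap, then (i) with constant $W$ gives $\liminf_{|v|\to\infty}\omega_i^\sharp>0$. As $\omega_i\geq\omega_i^\sharp/C$ and $\omega_i$ is positive and continuous, $\omega_i$ is bounded below.
\end{proof}

\begin{remark}\label{rem:equal}
The proviso in Theorem \ref{thm:opt}(ii) cannot be omitted. Let two species with $m_1=m_2$ and $c_1=c_2$ collide only with each other, with $B=\jap g^4\one_{\pi-\theta\leq\jap g^{-2}}$. Then $\omega_i\asymp\jap v^{-2}$ and $\omega_i^\sharp\asymp1$. On the functions $(\varphi,\varphi)$, the form $D$ is a multiple of the one-species form with kernel $B$, which has no gap by Theorem \ref{thm:opt}. So the condition $\inf\omega^\sharp>0$ is not sufficient.

Now add collisions of species $1$ with itself, with a constant kernel. For $\bh\perp\Inv$, Theorem \ref{thm:main} bounds $\int h_1^2\mu_1$ and $\int_{|v|\leq2}h_2^2\mu_2$ by $CD(\bh)$. In the channel $(2,1;2,1)$, the condition $|v_*|\leq1$ implies $|v'|\leq2$ on the support of $B$. Integrating
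\[
h_2(v)^2\leq4\big[(V-U)^2+h_1(v_*)^2+h_1(v'_*)^2+h_2(v')^2\big]
\]
over $|v_*|\leq1$ then gives $\int h_2^2\mu_2\leq CD(\bh)$. There is now a gap, although $\inf\omega_2=0$.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Here $\Phi_\kappa\asymp B$. Choose $\eta\in(0,1/2)$ with $m_2(1-2\eta)^2>m_1$, and let $r=n!$ with $n$ large. Take $h_2=0$, and let $h_1$ be the indicator function of the annulus $\big||v|-a_2r\big|\leq\eta a_2r$. As in the previous proof, $\bP\bh$ is uniformly small on this annulus. The collisions with $|G|\leq1$ and $g\in[r,r+1]$ have $v$ in the annulus, so
\[
\norm{\bh-\bP\bh}_\omega^2\geq C^{-1}e^{-m_{12}(r+1)^2/2}.
\]
A collision with $B\neq0$ and $h_1(v')\neq h_1(v)$ falls in one of three cases:
\begin{itemize}
\item $g\geq2r$;
\item $g\in[r,r+1]$ and $|G|\geq\eta a_2r/2$;
\item $g\leq\eta r$ and $|G|\geq(1-2\eta)a_2r$.
\end{itemize}
Note that $Ma_2^2=m_{12}\,m_2/m_1$. In each case, therefore, $M|G|^2+m_{12}g^2\geq(1+2\zeta)m_{12}r^2$, with $\zeta>0$ independent of $n$. Hence $D(\bh)\leq Ce^{-(1+\zeta)m_{12}r^2/2}$, and $D(\bh)/\norm{\bh-\bP\bh}_\omega^2\to0$ as $n\to\infty$.
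\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
All constants in this proof are independent of the $k_O$ and of the $c_i$. Let $D_O$ be the form of the process $O$, for the reference kernels and for one fixed equilibrium. By \eqref{eq:mal}, we have $D=\sum_Ot_OD_O$, where $t_O$ is a fixed multiple of $k_Oc_ic_j$ for $(i,j;k,l)\in O$. Put $|\varphi|_i^2=c_i^{-1}\int\varphi^2\jap v^\gamma\mu_i\dd v$.

Let $\Pi$ be the orthogonal projection of $L^2(\mu)$ onto $\mathcal Q$. It acts on each component separately and is bounded for each $|\cdot|_i$. On $\mathcal Q$, the norms $\norm\cdot$ and $\norm\cdot_{\jap v^\gamma}$ are uniformly equivalent. This already gives $\lambda_\gamma\leq C\lambda_{\mathcal Q}$.

Write $i\in O$ if the species $i$ occurs in $O$. Theorem \ref{thm:main}, applied to $O$ alone, provides an invariant $\bp^O$ of $O$ with $\sum_{i\in O}|h_i-p_i^O|_i^2\leq CD_O(\bh)$. Since $\Pi\bp^O=\bp^O$ and $D_O(\Pi\bh)=D_O(\Pi(\bh-\bp^O))$, it follows that
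\[
\sum_{i\in O}|h_i-(\Pi\bh)_i|_i^2+D_O(\Pi\bh)\leq CD_O(\bh).
\]
We multiply by $t_O$ and sum. With $T_i=\sum_{O\ni i}t_O$, this gives
\[
\sum_iT_i\,|h_i-(\Pi\bh)_i|_i^2+D(\Pi\bh)\leq CD(\bh).
\]
The function with $i$-th component $v_1v_2$ and all others zero belongs to $\mathcal Q$ and is orthogonal to $\Inv$. Testing with it gives $\lambda_{\mathcal Q}c_i\leq CT_i$. Also $D(\Pi\bh)\geq\lambda_{\mathcal Q}\norm{\Pi\bh-\bP\bh}^2$, because $\bP\Pi=\bP$. Hence $\lambda_{\mathcal Q}\norm{\bh-\bP\bh}^2_{\jap v^\gamma}\leq CD(\bh)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The hypotheses of Theorem \ref{thm:order} hold by Remark \ref{rem:examples}, so it suffices to estimate $\lambda_{\mathcal Q}$. Let $E=E_3+E_4-E_1-E_2$. Write $\bq\in\mathcal Q$ as
\[
q_i=n_i+m_iu_i\cdot v+\tfrac12e_i(m_i|v|^2-3)+v\cdot S_iv,
\]
with $S_i$ symmetric and traceless. Then $\norm\bq^2\asymp\sum_ic_i(n_i^2+|u_i|^2+e_i^2+|S_i|^2)$. Let $o$ be the most abundant species, and put $X=n_3+n_4-n_1-n_2-e_oE$. By Theorem \ref{thm:main}, the null space of each $D_O$ consists of the invariants of $O$. In finite dimension, nonnegative quadratic forms with the same null space are comparable. Therefore
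\[
D(\bq)\asymp\sum_{i,j}(k_\EL c_ic_j+K)\big(|u_i-u_j|^2+(e_i-e_j)^2+|S_i|^2\big)+KX^2 .
\]

Consider the invariant with coefficients $u_o$, $e_o$ and the same $n_i$ as $\bq$, except that the coefficient $n_i$ of the least abundant species is shifted by $\pm X$. Comparing $\bq$ with it gives
\[
\norm{\bq-\bP\bq}^2\leq C\sum_ic_i\big(|u_i-u_o|^2+(e_i-e_o)^2+|S_i|^2\big)+Cc_{\min}X^2 .
\]
Keeping only the terms $j=o$ in the double sum and using $K\geq Kc_i/c_{\max}$, we obtain the lower bound in \eqref{eq:formula}.

For the upper bound we use two test functions, both orthogonal to $\Inv$. In the first, only $S_o$ is nonzero. Its Rayleigh quotient is comparable to $k_\EL c_{\max}+K/c_{\max}$. The second has $u_i=0$, $S_i=0$ and
\[
(n_i)_i=\Big(-\frac1{c_1},-\frac1{c_2},\frac1{c_3},\frac1{c_4}\Big),\qquad e_i=-\frac{2E}{3\sum_jc_j}.
\]
For it, $\norm\bq^2=X=\sum_jc_j^{-1}+2E^2/(3\sum_jc_j)\asymp1/c_{\min}$. Its Rayleigh quotient is therefore comparable to $K/c_{\min}$.
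\end{proof}

\section{Conclusion}

Under (H), the linearized operator of any network of binary elastic and reactive collisions is coercive in its effective collision frequency, with an explicit constant. For distinct masses, and for the usual kernels with any masses, this frequency is the optimal weight and it decides whether there is a spectral gap. Under the hypotheses of Theorem \ref{thm:order}, the size of the gap is that of a ten-moment approximation, uniformly in the concentrations and in the rates.

\smallskip
Some questions remain open. When masses coincide and nearly silent exchanges of species dominate, Remark \ref{rem:equal} shows that neither $\omega$ nor $\omega^\sharp$ characterizes the gap, and we have no general criterion. The constant \eqref{eq:lambda} is very small, and we have not optimized its dependence on the masses or on the reaction energies. Finally, we have not treated continuous internal energies, dissociation, or the gain of regularity for non-cutoff kernels.

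\end{document}
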